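\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\square$\medskip}
\begin{document}

\title{Complete minimal submanifolds with nullity\\ and bounded curvature in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complete minimal submanifold $M^m$ of Euclidean space with bounded curvature and index of relative nullity at least $m-2>0$ is known to be a cylinder. We show that this rigidity fails once the Gauss map is allowed to have rank four, even under much stronger global assumptions. For every odd $m\geq5$ we construct a properly embedded minimal submanifold with relative nullity one, quadratic curvature decay and Euclidean volume growth that is nowhere a cylinder. It is area-minimizing if $m$ is large. We also parametrize a class of five-dimensional examples by pairs of minimal surfaces. This class contains explicit proper examples of bounded curvature, one in $\R^7$ and one that is special Lagrangian in $\C^5$.
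\end{abstract}

\section{Introduction}

The simplest Euclidean submanifolds with a degenerate Gauss map are the cylinders, that is, the products $g\times\mathrm{id}\colon M^{m-k}\times\R^k\to\R^{n-k}\times\R^k$ with $k\geq1$. Locally there are many others, and it is a classical problem to decide under which global assumptions only the cylinders survive.

Let $f\colon M^m\to\R^n$ be an isometric immersion with second fundamental form $\alpha$. Its index of relative nullity is $\nu=\dim\ker\alpha$, and $m-\nu$ is the rank of its Gauss map. If $M^m$ is complete and $\nu>0$ everywhere, then the open set where $\nu$ is smallest is filled by entire affine subspaces, along each of which the tangent space is constant. The question is whether these leaves are parallel. They are for flat hypersurfaces, by Hartman and Nirenberg \cite{hn}. More generally, Hartman \cite{har} proved that they are parallel, in any rank and codimension, if the Ricci curvature is nonnegative.

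For minimal submanifolds the Ricci curvature has the opposite sign, but there is still a cylinder theorem in rank two. After the results on hypersurfaces in \cite{hsv,sav}, Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite{dksv} proved that a complete minimal submanifold with $\nu\geq m-2$ on which the Omori-Yau maximum principle holds is a cylinder over a minimal surface. It is therefore enough that $f$ be proper, or that it have \emph{bounded curvature}, meaning that $\|\alpha\|^2=-\operatorname{scal}$ is bounded.

It is natural to ask whether there is a Hartman theorem for minimal submanifolds, with no restriction on the rank. Properness alone is not enough, as the complex hypersurface $z_1+z_2z_4+z_3z_4^2=0$ of $\C^4$ shows. For examples of this kind see \cite{wu,wz}, and for related ruled submanifolds see \cite{dg,dv}. However, the curvature of a noncylindrical complex example is always unbounded along some leaf. As far as we know, no noncylindrical complete minimal submanifold with $\nu>0$ and bounded curvature had been found.

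Our main result is that there is no such theorem, even if the usual global hypotheses of minimal submanifold theory are imposed all at once. We say that $f$ is \emph{nowhere a cylinder} if no open subset is part of a cylinder.

\begin{theorem}\label{main}
For every odd $m\geq5$ there is a properly embedded minimal submanifold $M^m\subset\R^{2m+1}$, diffeomorphic to a vector bundle over $\Sf^2$, with the following properties.
\begin{itemize}
\item[(i)] It has $\nu=1$ at every point and is nowhere a cylinder.
\item[(ii)] Its closure in $\R\Pj^{2m+1}$ is a compact embedded submanifold transversal to the hyperplane at infinity. There is $c>0$ such that
$$
\|\alpha\|(x)\leq\frac{c}{1+|x|}\quad\text{and}\quad
\operatorname{Vol}(M\cap B_r)\leq c\,r^m\;\text{ for } r\geq1.
$$
\item[(iii)] If $m$ is large enough, it is calibrated and hence area-minimizing.
\end{itemize}
\end{theorem}

In dimension five we also have a simple parametrization that only involves two minimal surfaces and their first derivatives.

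\begin{theorem}\label{pairs}
Let $L$ be a Riemann surface with complex structure $J$. Let $g\colon L\to\Sf^{n_1-1}\subset\R^{n_1}$ and $h\colon L\to\R^{n_2}$ be conformal minimal immersions that have no totally geodesic point in common and satisfy
\begin{equation}\label{hopf}
\<g_{zz},g_{zz}\>=\<h_{zz},h_{zz}\>
\end{equation}
in holomorphic coordinates. Then $f\colon\R\times TL\to\R^{n_1+n_2}$ given by
$$
f(t,X)=(tg+g_*JX,\;h+h_*X)
$$
is a minimal immersion with $\nu=1$ at every point that is nowhere a cylinder.
\end{theorem}

The first of the following examples comes from the Clifford torus and the catenoid.

\begin{corollary}\label{explicit}
\begin{itemize}
\item[(i)] The map of $\R^4\times\Sf^1$ into $\C^3\times\R=\R^7$ that takes $(t,r,s,a,e^{ib})$ to
$$
\big(\sqrt2(t-is)e^{ia},\,\sqrt2(t+ir)e^{ib},\,((1+is)\cosh a+r\sinh a)e^{ib},\,a+r\big)
$$
is a proper minimal immersion with bounded curvature and $\nu=1$ that is nowhere a cylinder.
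\item[(ii)] There is a special Lagrangian immersion $\R^5\to\C^5$ with the same properties.
\end{itemize}
\end{corollary}

Products of the second example are special Lagrangian submanifolds of bounded curvature with any prescribed positive index of relative nullity and no Euclidean factor. Rank four is the lowest possible for such examples, and the dimensions in Theorem \ref{main} are the only possible ones. Both facts are short consequences of \cite{dksv}; see Proposition \ref{opt}.

Our submanifolds are ruled by affine subspaces of codimension two. Each ruling can be identified with a real affine hyperplane of $\C^k$, and the leaves of relative nullity are its intersections with the complex lines through the origin. Thus they form the Hopf fibration of $\R^{2k-1}$ by skew lines (cf.\ \cite{ot}). The main difficulty in Theorem \ref{main} is to fit these rulings together over a compact surface without creating singular points. For $k=1$ this is impossible by \cite{dksv}.

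Several ingredients come from earlier work. The case $k=1$ of the construction corresponds to the twisted cones of Bryant \cite{br} and to the harmonic morphisms of $\R^3$ studied by Baird and Wood \cite{bw}, from whom we take the description of affine subspaces by isotropic holomorphic data. Our data are a perturbation of the osculating flag of a totally isotropic curve in the sense of Calabi \cite{ca}. The calibration in part (iii) is modeled on Lawlor's vanishing calibrations for cones \cite{la}.

We do not know whether examples with bounded curvature exist in codimension one. The problem raised in \cite{dksv} for $m=3$, where nothing beyond completeness is assumed, is not treated here.

\section{Preliminaries}

In this section we fix the notation and explain why the rank and the dimensions above cannot be improved.

The inner product of $\R^n$ is extended to $\C^n$ as a complex bilinear form $\<\,,\,\>$, to which the symbol $\perp$ refers, and $|v|^2=\<v,\bar v\>$. A complex subspace $E$ is \emph{isotropic} if $\<E,E\>=0$. Then $E$ and $\bar E$ are Hermitian orthogonal, and the real and imaginary parts of a vector of $E$ are orthogonal and of equal length. On a Riemann surface, $z$ is a holomorphic coordinate and $\partial=\partial/\partial z$. Derivatives of holomorphic objects are denoted by primes.

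Let $f\colon M^m\to\R^n$ be complete with $\nu_0=\min\nu>0$, and let $\D=\ker\alpha$ on the open set where $\nu=\nu_0$. The leaves of $\D$ are mapped onto affine subspaces. The \emph{splitting tensor} of $e\in\D$ is the endomorphism $C_eX=-(\nabla_Xe)_{\D^\perp}$ of $\D^\perp$. If all $C_e$ vanish and $f$ is real analytic, then $f$ is a cylinder. Along the line tangent to $e$, both $\D^\perp$ and the normal space are constant in $\R^n$, and the shape operators restricted to $\D^\perp$ satisfy
\begin{equation}\label{leaf}
A_\xi(t)(I-tC_e)=A_\xi(0),\qquad t\in\R.
\end{equation}
For these standard facts see \cite{dt} or \cite{cfg}.

Since the $A_\xi$ have no common kernel in $\D^\perp$, equation \eqref{leaf} shows that $C_e$ has no nonzero real eigenvalue. If $C_e^2X=0$, then $A_\xi(t)X=A_\xi(0)(X+tC_eX)$. Hence bounded curvature implies $\ker C_e^2=\ker C_e$. For a complex submanifold $C_e$ is complex linear and depends complex linearly on $e$, so it must be nilpotent. This is why complex submanifolds give no examples with bounded curvature.

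\begin{proposition}\label{opt}
Let $f\colon M^m\to\R^n$, $m\geq2$, be a complete minimal immersion with bounded curvature and $\nu_0>0$.
\begin{itemize}
\item[(i)] If $m-\nu_0\leq3$, then $f$ is a cylinder.
\item[(ii)] If $\nu_0=1$ and $\|\alpha\|\to0$ at infinity, then $m$ is odd and $m\geq5$.
\end{itemize}
\end{proposition}

\proof (i) For $m-\nu_0\leq2$ this is \cite[Corollary 2]{dksv}. Let $m-\nu_0=3$ and suppose that $C_e\neq0$. Then $C_e$ has two nonreal eigenvalues and a one-dimensional kernel, and $(I-tC_e)^{-1}$ converges as $t\to\infty$ to a projection $P$ onto that kernel. By \eqref{leaf}, each $A_\xi(0)P$ is symmetric and traceless. It has rank at most one, so it vanishes. Thus $\ker C_e\subset\D$, a contradiction.

(ii) If $C_eX=0$, then $A_\xi(t)X$ is constant, and the decay gives $X=0$. Hence $C_e$ has no real eigenvalue for $e\neq0$, and $m-1$ is even. Part (i) excludes $m=3$.\qed

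\section{The proofs}

Let $\{R_p\}_{p\in L}$ be a smooth family of affine subspaces of $\R^n$ of dimension $2k-1$, $k\geq2$, over a Riemann surface $L$, and let $V_p$ be the linear subspace parallel to $R_p$. Set
$$
M^{2k+1}=\{(p,x):x\in R_p\},\qquad f(p,x)=x.
$$
If $x$ is a local section of $M\to L$, the component of $x_z(p)$ orthogonal to $V_p^\C$ depends only on $x(p)$. Given the coordinate $z$, this defines a real affine map
$$
S\colon R_p\to(V_p^\C)^\perp .
$$
Its linear part $S^0$ takes a section $v$ of $V$ to the component of $v_z$ orthogonal to $V^\C$.

\begin{lemma}\label{ruled}
Assume that there is an isotropic subbundle $E\subset(V^\C)^\perp$ such that:
\begin{itemize}
\item[(a)] $w_{\bar z}\in V^\C\oplus E$ for every section $w$ of $E$;
\item[(b)] $S$ maps each $R_p$ bijectively onto a real affine hyperplane, not containing the origin, of a complex $k$-dimensional subspace $\tilde E_p\subset E_p$.
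\end{itemize}
Then $f$ is a minimal immersion with $\nu=1$ at every point that is nowhere a cylinder.
\end{lemma}

\proof Fix $(p,x_0)\in M$ and set $s=S(x_0)\neq0$. There is a local section $x$ with $x(p)=x_0$ and $x_z(p)=s$, which we call \emph{horizontal at $p$}. Indeed, any section through $x_0$ can be corrected by adding $\re((z-z(p))v)$ for a suitable section $v$ of $V^\C$. Parametrize $f$ by $x(z)+\sum_jt_jv_j(z)$, where the $v_j$ form a frame of $V$. Since $s$ is isotropic, $f$ is an immersion at $(p,x_0)$, with tangent space the orthogonal sum
$$
V_p\oplus\R\re s\oplus\R\im s,\qquad |\re s|=|\im s|.
$$
Denoting normal components by $N$, we have for $v,\tilde v\in V_p$ that
\begin{equation}\label{sff}
\alpha(v,\tilde v)=0,\quad\alpha(\partial,v)=S^0(v)^N,\quad
\alpha(\partial,\partial)=x_{zz}^N,\quad\alpha(\partial,\bar\partial)=x_{z\bar z}^N.
\end{equation}
The section $x_z-S(x)$ of $V^\C$ vanishes at $p$, so its derivatives at $p$ lie in $V_p^\C$. Then (a) gives $x_{z\bar z}(p)\in V_p^\C\oplus E_p$. This vector is real and $E_p\cap\bar E_p=0$, so it lies in $V_p$. Hence $f$ is minimal.

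For $w\in E_p$, the vector $w^N$ is the Hermitian projection of $w$ onto the complement of $\C s$ in $E_p$. By (b), the map $S^0$ is injective and $\tilde E_p=S^0(V_p)\oplus\R s$. Thus $v\mapsto S^0(v)^N$ has real rank $2k-2>0$ and a one-dimensional kernel. If $Y=a\partial+\bar a\bar\partial+v$ lies in $\ker\alpha$, then
$$
0=\alpha(Y,\tilde v)=2\re\big(aS^0(\tilde v)^N\big)\quad\text{for all }\tilde v\in V_p,
$$
and so $a=0$. Therefore
$$
\ker\alpha=\{v\in V_p:S^0(v)\in\C S(x_0)\}
$$
is a line. It determines the complex line $\C S(x_0)$, which is not constant on any open subset of $R_p$. Hence $f$ is nowhere a cylinder.\qed

For later use, note that \eqref{sff} gives
\begin{equation}\label{est}
\|\alpha\|(p,x_0)\leq c\left(\frac{\|S^0\|}{|s|}+\frac{|\partial(S(x))|(p)}{|s|^2}\right),
\end{equation}
where $x$ is horizontal at $p$ and $c$ depends only on $k$.

Next we obtain such families from holomorphic data.

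\begin{lemma}\label{hol}
Let $n=2d+1$, let $W\subset T\subset L\times\C^n$ be holomorphic subbundles of ranks $d+1-k$ and $d+1$, and let $\phi$ be a holomorphic section of $T^*$. Assume that:
\begin{itemize}
\item[(H1)] $\<W,T\>=0$, and each $T_p$ is spanned by the values $w(p)$ and $w'(p)$ of the local holomorphic sections $w$ of $W$;
\item[(H2)] $\phi(w)'=\phi(w')$ for all these sections;
\item[(H3)] $\phi(v)\notin\R$ for every nonzero $v\in T_p\cap\R^n$ and every $p\in L$.
\end{itemize}
Then the family
$$
R_p=\{x\in\R^n:\<x,w\>=\phi(w)\;\text{ for all }w\in W_p\}
$$
satisfies the assumptions of Lemma \ref{ruled} with $E=\bar W$.
\end{lemma}

\proof Since $W_p\cap\bar W_p=0$, the map $x\mapsto\<x,\cdot\>$ from $\R^n$ to $W_p^*$ is onto. Hence $R_p$ is an affine subspace of dimension $n-2(d+1-k)=2k-1$. Moreover, $V^\C=(W\oplus\bar W)^\perp$ and $W^\perp=V^\C\oplus W$. By (H1) we have $w'\in W^\perp$, and conjugation gives (a).

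Differentiating $\<x,w\>=\phi(w)$ and using (H2), we obtain
$$
\<x_{\bar z},w\>=0\quad\text{and}\quad\<x_z,w\>=\phi(w')-\<x,w'\>.
$$
The first equation gives $S(x)\in\bar W$. Identify $\bar W$ with $W^*$ by means of the bilinear form. The second equation then says that
$$
S(x)=\iota(\phi-\<x,\cdot\>),
$$
where $\iota\colon(T/W)^*\to W^*$ is the transpose of the bundle map $w\mapsto w'\bmod W$. It is complex linear, and injective by (H1).

Consider the real linear map
$$
\Theta\colon\R\times\R^n\to T_p^*,\qquad\Theta(a,x)=a\phi-\<x,\cdot\>,
$$
between spaces of dimension $2d+2$. We have $\dim_\C(T_p\cap\bar T_p)\geq1$, and $\im\phi$ is injective on $T_p\cap\R^n$ by (H3). Thus $T_p\cap\R^n$ is a line and $T_p+\bar T_p=\C^n$. If $\Theta(a,x)=0$, evaluation on that line gives $a=0$. Then $x\perp T_p+\bar T_p$, and so $x=0$. Hence $\Theta$ is an isomorphism. It maps the linear span of $\{1\}\times R_p$ onto $(T_p/W_p)^*$, and (b) follows with $\tilde E_p$ the image of $\iota$.\qed

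The following lemma is the key step.

\begin{lemma}\label{data}
For $L=\C\Pj^1$, $n=11$ and $k=2$ there are data $(W,T,\phi)$ satisfying {\rm(H1)--(H3)} such that $W_p\cap W_q=0$ whenever $p\neq q$.
\end{lemma}

\proof On the space of complex polynomials in $u$ of degree at most $10$, set
$$
\<P,Q\>=-\frac1{(5!)^2}\sum_{j=0}^{10}(-1)^jP^{(j)}(u)\,Q^{(10-j)}(u).
$$
The right hand side does not depend on $u$, and it is a nondegenerate symmetric form. We identify this space with $\C^{11}$ by choosing an orthonormal basis.

For $z\in\C$, let $T_z$ and $B_z$ consist of the multiples of $(u-z)^5$ and of $(u-z)^6$, respectively. Let $T_\infty$ and $B_\infty$ consist of the polynomials of degree at most $5$ and at most $4$. These are holomorphic bundles $B\subset T$ over $\C\Pj^1$ of ranks $5$ and $6$, and $B_p\cap B_q=0$ for $p\neq q$. For $P=(u-z)^5A(u)\in T_z$ define
$$
\ell(P)=A(z)\quad\text{and}\quad\psi(P)=z^4A(0)+zA_5,
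$$
where a subscript $j$ denotes the coefficient of $u^j$. The involution $P\mapsto P^*=u^{10}P(1/u)$ maps $T_z$ onto $T_{1/z}$ and $B_z$ onto $B_{1/z}$. It replaces $A$ by $-z^5u^5A(1/u)$, and therefore
$$
\ell_{1/z}(P^*)=-\ell_z(P)\quad\text{and}\quad\psi_{1/z}(P^*)=-\psi_z(P).
$$
Thus $\ell$ and $\psi$ extend to holomorphic sections of $T^*$ over $\C\Pj^1$, and it suffices to make the computations below for $z\in\C$. Evaluating the bilinear form at $u=z$ gives
\begin{equation}\label{ll}
\<P,Q\>=\ell(P)\ell(Q)\quad\text{for }P,Q\in T_z.
\end{equation}

Set $\phi=i\ell+\epsilon\psi$ with $\epsilon>0$. By \eqref{ll}, we have $\ell(v)=\pm|v|$ for every real $v\in T_p$. Since $\C\Pj^1$ is compact, (H3) holds if $\epsilon$ is small.

For a holomorphic section $w$ of $B$ we have $w'\in T$, and
$$
D(w)=\phi(w)'-\phi(w')
$$
is tensorial in $w$. To compute it, let $w=(u-z)^6r(u)$ with $r$ a fixed polynomial of degree at most $4$. Then $\phi(w)=\epsilon(-z^5r(0)+zr_4)$ and $\phi(w')=-6(ir(z)+\epsilon z^4r(0))$. Writing $D_z(r)$ for $D(w)$, we get
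\begin{equation}\label{D}
D_z(r)=6i\,r(z)+\epsilon\big(z^4r(0)+r_4\big).
\end{equation}
The functionals $r(z)$ and $z^4r(0)+r_4$ are linearly independent for every $z\in\C$. Hence $W=\ker D\subset B$ is a holomorphic subbundle of rank $4$. It satisfies (H2) by definition, $\<W,T\>=0$ by \eqref{ll}, and $W_p\cap W_q=0$ for $p\neq q$.

It remains to show that $w\mapsto w'\bmod W$ maps $W_z$ onto the plane $T_z/W_z$. Let $w=(u-z)^6r$ be a section of $W$, where $r$ now depends on $z$, and let a dot denote the derivative with respect to $z$. Then
$$
w'=-6(u-z)^5r+(u-z)^6\dot r .
$$
By the independence just noted, at a given point we can choose $w$ with $r(z)\neq0$, and then $w'\notin B_z$. So it is enough to find another $w$ with $w'\in B_z\smallsetminus W_z$.

Suppose that $r=(u-z)b$ at the given point, where $\deg b\leq3$. The condition $D_z(r)=0$ reads $b_3=z^5b(0)$, and $w'=(u-z)^6(\dot r-6b)\in B_z$. Differentiating $D_z(r)=0$ and using \eqref{D}, we obtain
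$$
D_z(\dot r)=-\dot D_z(r)=-6i\,b(z)+4\epsilon z^4b(0).
$$
Consequently,
$$
D(w')=-42i\,b(z)-2\epsilon z^4b(0).
$$
Take $b=u$ if $z\neq0$, and $b=1$ if $z=0$. In both cases $b_3=z^5b(0)$ and $D(w')\neq0$. This proves (H1).\qed

Let $\hat R_p\subset\R\times\R^n$ denote the linear span of $\{1\}\times R_p$.

\begin{lemma}\label{emb}
The data in Lemma \ref{data} can be chosen so that $\hat R_p\cap\hat R_q=0$ whenever $p\neq q$.
\end{lemma}

\proof We have to arrange that $V_p\cap V_q=0$ and $R_p\cap R_q=\emptyset$. Conditions (H1) and (H2) are preserved by the action of $SO(11,\C)$ and by adding a constant linear functional to $\phi$, while (H3) is an open condition. Note that $\dim_\C(W_p+W_q)^\perp=3$ for $p\neq q$.

The group $SO(11,\C)$ acts transitively on the quadric $\mathcal Q=\{y\in\C^{11}:\<y,y\>=1\}$, in which $\Sf^{10}$ has real codimension $10$. The set
$$
Z=\{(p,q,y):p\neq q,\;y\in\mathcal Q\cap(W_p+W_q)^\perp\}
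$$
is empty or a manifold of real dimension $8$. The map $(\gamma,p,q,y)\mapsto\gamma y$ from $SO(11,\C)\times Z$ to $\mathcal Q$ is a submersion. Hence the preimage of $\Sf^{10}$ has dimension $\dim_\R SO(11,\C)-2$, and its projection to $SO(11,\C)$ has measure zero. Moving the data by an element $\gamma$ outside this projection and close to the identity, we achieve that $V_p\cap V_q=0$ for all $p\neq q$.

Now let $Y$ be the set of $y\in\C^{11}$ such that $\<y,\cdot\>$ agrees with $\phi_p$ on $W_p$ and with $\phi_q$ on $W_q$ for some $p\neq q$. It is the image of a manifold of real dimension $10$, so $\im Y$ has measure zero in $\R^{11}$. Choose a small $b\in\R^{11}\smallsetminus\im Y$ and replace $\phi$ by $\phi-i\<b,\cdot\>$. This does not change $V$. A point $x\in R_p\cap R_q$ for the new data would give $x+ib\in Y$, which is impossible.\qed

To prove that the examples minimize area we use the following criterion. Set $\rho(x)=(1+|x|^2)^{1/2}$.

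\begin{lemma}\label{cal}
Let $M^m\subset\R^n$ be an oriented properly embedded minimal submanifold all of whose shape operators have rank at most four. Assume that for some $K\geq1$,
\begin{equation}\label{reach}
\dist(y-x,T_xM)\leq K\,\frac{|y-x|^2}{\rho(x)}\quad\text{for all }x,y\in M.
\end{equation}
If $m\geq144K$, then $M$ is calibrated by a smooth exact form on $\R^n$.
\end{lemma}

\proof Let $\eta$ be a normal vector at $x$. Letting $y\to x$ in \eqref{reach}, we see that the eigenvalues of $A_\eta$ are at most $2K|\eta|/\rho(x)$ in absolute value. If $|\eta|<\rho(x)/2K$ and $y\neq x$, then \eqref{reach} also gives
$$
|x+\eta-y|^2=|\eta|^2-2\<\eta,y-x\>+|y-x|^2>|\eta|^2.
$$
Thus the points $x+\eta$ with $|\eta|<\rho(x)/2K$ form an embedded tubular neighborhood of $M$. Let $\pi$ be its projection. On this neighborhood we write $\rho$ for $\rho\circ\pi$ and set $\tau=|\eta|^2/\rho^2$.

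Let $\Omega$ be the volume form of $M$ and let $\beta=\frac1m\iota_{x^\top}\Omega$, where $x^\top$ is the tangent part of the position vector. Minimality gives $d\beta=\Omega$. Set $\lambda=128K^2$ and choose a smooth function $\chi$ on $[0,\infty)$ such that
$$
\chi(0)=1,\qquad0\leq\chi(\tau)\leq\max\{1-\lambda\tau,0\},\qquad|\chi'|\leq2\lambda.
$$
The set $\{\tau\leq1/\lambda\}$ lies in the tubular neighborhood and is closed in $\R^n$. Hence $\chi(\tau)\pi^*\beta$ extends by zero to a smooth form on $\R^n$. Its differential is
$$
\omega=\Big(\chi-\frac{2\tau\chi'|x^\top|^2}{m\rho^2}\Big)\pi^*\Omega
+\frac{\chi'}{\rho^2}\,d|\eta|^2\wedge\pi^*\beta,
$$
which restricts to $\Omega$ on $M$. The two summands are orthogonal.

Let $\tau\leq1/\lambda$. At $x+\eta$, the differential of $\pi$ is the orthogonal projection onto $T_xM$ followed by $(I-A_\eta)^{-1}$. The eigenvalues $\kappa_i$ of $A_\eta$ satisfy $|\kappa_i|\leq2K\sqrt\tau\leq1/2$ and $\sum\kappa_i=0$, and at most four of them are nonzero. Since $-\log(1-\kappa)\leq\kappa+\kappa^2$ for $|\kappa|\leq1/2$, the Euclidean norms satisfy
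$$
|\pi^*\Omega|=\prod_i(1-\kappa_i)^{-1}\leq e^{16K^2\tau},\qquad
|\pi^*\beta|=\frac{|(I-A_\eta)x^\top|}{m}|\pi^*\Omega|\leq\frac{3\rho}{2m}|\pi^*\Omega|.
$$
Using $m\geq8$ and $m^2\geq144\lambda$, we conclude that
$$
|\omega|^2\leq e^{\lambda\tau/4}\left[\Big(1-\lambda\tau+\frac{4\lambda\tau}m\Big)^2+\frac{36\lambda^2\tau}{m^2}\right]
\leq e^{\lambda\tau/4}\Big(1-\frac{\lambda\tau}4\Big)\leq1.
$$
The comass is at most the Euclidean norm, so $\omega$ calibrates $M$.\qed

\noindent\emph{Proof of Theorem \ref{main}:}
Write $m=5+2j$ and take the data of Lemma \ref{emb}. Let $\Lambda_p\subset\C^2$ be the line represented by $p\in\C\Pj^1$, and consider the affine subspaces
$$
R_p^j=R_p\times(\Lambda_p\otimes\C^j)\subset\R^{11}\times(\C^2\otimes\C^j)=\R^{2m+1}.
$$
This family also comes from Lemma \ref{hol}, now with $k=2+j$. Indeed, the complex linear functionals on $\C^2\otimes\C^j=\R^{4j}$ form an isotropic subspace $\mathcal I\subset\C^{4j}$ of dimension $2j$. Those that vanish on $\Lambda_p\otimes\C^j$ form a holomorphic subbundle $\mathcal W$ of rank $j$, whose sections and their first derivatives span $\mathcal I$ at every point. Since $\mathcal I$ contains no nonzero real vector, $(W\oplus\mathcal W,T\oplus\mathcal I,\phi\oplus0)$ satisfies (H1)--(H3). By Lemma \ref{ruled}, the union $M_j$ of the $R^j_p$ is an immersed minimal submanifold satisfying (i). It is an affine bundle over $\Sf^2$, and hence orientable.

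Consider the map $(p,\hat x)\mapsto\hat x$ defined for nonzero $\hat x=(a,x)\in\hat R^j_p$. It is injective by Lemma \ref{emb} and because $\Lambda_p\cap\Lambda_q=0$ for $p\neq q$. To see that it is an immersion, identify $(\R\times\R^{2m+1})/\hat R^j_p$ with the orthogonal complement of the ruling in $\R^{2m+1}$. The $z$-derivative of a section through $\hat x$ with $a$ constant then has class $aS(x/a)$ if $a\neq0$, and $S^0(x)$ if $a=0$. In both cases this is a nonzero isotropic vector, so its real and imaginary parts are independent. Thus the image is a cone $\hat M_j$ over a compact embedded submanifold of the sphere. Its projectivization is the closure of $M_j$, and it is transversal to the hyperplane at infinity because each $\Pj(\hat R^j_p)$ is. In particular, $M_j$ is properly embedded.

By Taylor's formula, compactness and homogeneity, there is $K_0$ such that
$$
\dist(\hat y-\hat x,T_{\hat x}\hat M_j)\leq K_0|\hat y-\hat x|^2/|\hat x|\quad\text{for all }\hat x,\hat y\in\hat M_j.
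$$
Take $\hat x=(1,x)$ and $\hat y=(1,y)$, and let $(a,v)\in T_{\hat x}\hat M_j$ realize the distance $\delta$ on the left. Then $|a|\leq\delta$. Let $x_0$ be the point of the ruling through $x$ that is closest to the origin. We have $v-ax_0\in T_xM_j$, and so $\dist(y-x,T_xM_j)\leq(1+|x_0|)\delta$. Since $|x_0|$ is bounded over $\C\Pj^1$, inequality \eqref{reach} holds for some $K$. Letting $y\to x$ gives the decay of $\alpha$.

The volume element is $2|S(x)|^2$ times the product of the coordinate area element and the volume element of the ruling. In finitely many charts covering $\C\Pj^1$ we have $|S(x)|\leq c\rho(x)$. This gives the volume bound and proves (ii).

Finally, $U(j)$ acts on the factor $\C^j$ by isometries that preserve $M_j$. For $j\geq2$, any two points of $M_j$ can be moved simultaneously into the submanifold
$$
M_2=M_j\cap\big(\R^{11}\times(\C^2\otimes\C^2)\big).
$$
Since $T_xM_2\subset T_xM_j$, the constant $K$ in \eqref{reach} for $M_2$ serves for every $j\geq2$. The shape operators of $M_j$ have rank at most four, because $\alpha$ vanishes on the rulings and these have codimension two. Now (iii) follows from Lemma \ref{cal}.\qed

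\noindent\emph{Proof of Theorem \ref{pairs}:}
Set $G=(g,0)$, $H=(0,h)$, $U=iG_z+H_z$ and $\mu=|g_z|^2$. For $X=\zeta\partial+\bar\zeta\bar\partial$ we have
$$
f=H+tG+\zeta U+\bar\zeta\bar U,
$$
so that $f$ is ruled, with $V^\C=\spa\{G,U,\bar U\}$. Minimality means that $G_{z\bar z}=-\mu G$ and $H_{z\bar z}=0$. Hence
\begin{equation}\label{U}
U_{\bar z}=-i\mu G\quad\text{and}\quad U_{z\bar z}\in\spa\{G,G_z\}.
\end{equation}
The bundle $F=\spa\{G_z,H_z,U_z\}$ has rank three, since $g$ and $h$ have no common totally geodesic point. It is orthogonal to $G$. It is also isotropic, by conformality and because \eqref{hopf} says that $\<U_z,U_z\>=0$.

Let $E$ be the Hermitian orthogonal complement of $U$ in $F$. Then $E\subset(V^\C)^\perp$ and $V^\C\oplus E=\C G\oplus\C\bar U\oplus F$. Condition (a) of Lemma \ref{ruled} follows from \eqref{U}. Moreover,
$$
f_z\equiv(t-i)G_z+\zeta U_z\pmod{V^\C}.
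$$
The classes of $G_z$ and $U_z$ form a basis of $F/\C U\cong E$. In this basis $S=(t-i,\zeta)$, and so (b) holds with $k=2$.\qed

\noindent\emph{Proof of Corollary \ref{explicit}:}
We keep the notation of the last proof, take $L=\C$, and write $h_{zz}=\Gamma h_z+\xi$ with $\xi$ normal to $h$. We claim that $f$ has bounded curvature under the following assumptions:
\begin{itemize}
\item[$(*)$] $|g_z|$ and $|g_{zz}|$ are positive constants, $\inf|h_z|>0$, and $g_{zzz}$, $\Gamma$, $\Gamma_z$, $\xi$, $\xi_z$ are bounded.
\end{itemize}
In this case
$$
E_1=G_z+i\mu|U|^{-2}U\quad\text{and}\quad E_2=U_z-\Gamma H_z=(ig_{zz},\xi)
$$
form a Hermitian orthogonal frame of $E$, with $|E_1|^2=\mu|h_z|^2/(\mu+|h_z|^2)$. Both lengths are bounded above and away from zero. Both $z$-derivatives are bounded, since $|U_z|+|U_{\bar z}|\leq c|U|$ and $|U|^2\geq\mu$. For a section $x=H+tG+\zeta U+\bar\zeta\bar U$, setting $\sigma=t-i-i\Gamma\zeta$, we find
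$$
x_z=\sigma E_1+\zeta E_2+(t_z+i\mu\bar\zeta)G
+\big(\zeta_z+1+\Gamma\zeta-i\mu\sigma|U|^{-2}\big)U+\bar\zeta_z\bar U.
$$
Thus $S=\sigma E_1+\zeta E_2$. It follows that $\|S^0\|\leq c$ and $1+|t|+|\zeta|+|\sigma|\leq c|S|$. At a point where the section is horizontal the last three coefficients vanish, so $|t_z|+|\zeta_z|\leq c|S|$, and then $|\partial(S(x))|\leq c|S|$. The claim follows from \eqref{est}.

(i) With $z=a+ib$, let
$$
g=\tfrac1{\sqrt2}(e^{ia},e^{ib})\in\Sf^3\quad\text{and}\quad
h=\tfrac12(e^{ib}\cosh a,\,a)\in\R^3.
$$
Both $4g_{zz}$ and $4\xi$ are real unit normal fields, so the two sides of \eqref{hopf} equal $1/16$. Also $\Gamma=\tanh a$, and $(*)$ holds. For $X=r\partial_a+s\partial_b$, the map $2f$ is the one in the statement. It is proper on $\R^4\times\Sf^1$, since its first two components control $t,r,s$ and the last one then controls $a$.

(ii) Let $\J$ be the complex structure of $\C^5=\R^{10}$, extended complex linearly to $\R^{10}\otimes\C$. Take the Legendrian flat torus
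$$
g=\tfrac1{\sqrt3}(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3})\in\Sf^5,\qquad
\theta_j=2\re(e^{2\pi ij/3}z).
$$
It is conformal and satisfies $|g_z|=1$, $g_{z\bar z}=-g$ and $g_{zz}=\J g_{\bar z}$. Let $e_1,e_2$ be the standard basis of $\C^2=\R^4$, set $\varepsilon=(e_1-ie_2)/\sqrt2\in\R^4\otimes\C$, and let
$$
h=\re(2z\varepsilon+z^2\J\bar\varepsilon),\quad\text{so that}\quad h_z=\varepsilon+z\J\bar\varepsilon.
$$
Both sides of \eqref{hopf} vanish. Since
$$
\Gamma=\frac{\bar z}{1+|z|^2}\quad\text{and}\quad\xi=\frac{\J\bar\varepsilon-\bar z\varepsilon}{1+|z|^2},
$$
condition $(*)$ holds. The immersion is proper because $|f|^2\geq t^2+2|\zeta|^2+2|z+\zeta|^2$.

It remains to see that the K\"ahler form $\<\J\cdot,\cdot\>$ vanishes on the complexified tangent space $\spa\{G,U,\bar U,S,\bar S\}$. The space
$$
\Pi=\spa\{G_z,\J G_{\bar z},\varepsilon,\J\bar\varepsilon\}
$$
contains $F$, is isotropic and orthogonal to $G$, and satisfies $\J\Pi=\bar\Pi$. Hence $\<\J\Pi,\bar\Pi\>=0$ and $\<\J\Pi,G\>=0$, and only $\<\J U,S\>$ has to be checked. Clearly $\<\J U,G_z\>=\<\J U,H_z\>=0$, while
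$$
\<\J U,U_z\>=-\<\J g_z,\J g_{\bar z}\>+\<\J h_z,\J\bar\varepsilon\>=-1+1=0.
$$
Thus $f$ is Lagrangian. Being minimal and connected, it is special Lagrangian for a constant phase \cite{hl}.\qed

\end{document}
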